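\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cf}{\mathord{\Box}\kern-2.5pt\mathord{\rightarrow}}
\newcommand{\ba}{\mathbin{\cf}}
\newcommand{\bas}{\mathbin{\cf_{\sigma}}}
\newcommand{\baf}{\mathbin{\cf_{f}}}
\newcommand{\da}{\mathbin{\mathord{\Diamond}\kern-2.5pt\mathord{\rightarrow}}}
\newcommand{\sse}{\subseteq}
\newcommand{\ax}[1]{\mathbf{#1}}
\newcommand{\GV}{\mathbf{GV}\Sigma}
\newcommand{\LV}{\mathbf{LV}\Sigma}
\newcommand{\V}{\mathsf{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cl}{\mathit{Cl}}

\title{The Spheres of Lewis's Counterfactuals:\\
A Short Proof of Duality and Strong Completeness}
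\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosella and Ugolini showed that the algebras of Lewis's conditional logic are
dual to Stone spaces with a selection function, and also to Stone spaces with
systems of spheres. From this they derived the global and local strong
completeness of Lewis's logics. We give a short and self-contained proof of
these results. The spheres are defined by one formula, and a dichotomy with a
four-line proof shows at once that they are nested and that each is minimal for
its antecedent. No ordering of worlds or propositions is constructed, and no
earlier completeness theorem is used. The same spheres serve for every
combination of the seven additional axioms in Lewis's hierarchy.
\end{abstract}

\section{Introduction}

According to Stalnaker \cite{Stalnaker} and Lewis \cite{Lewis71,Lewis73}, the
counterfactual $\varphi\ba\psi$ is true when $\psi$ holds in the closest worlds
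where $\varphi$ does. Closeness can be given by a \emph{selection function},
which picks those worlds for each antecedent, or by a chain of \emph{spheres}
around each world.

Rosella and Ugolini \cite{RU} place both semantics within algebraic logic. They
associate with each of Lewis's systems a global and a local consequence relation,
and a variety of Boolean algebras with an operation $\ba$. Their main result is
that the algebras of the basic system are dual to topological versions of
selection models and of sphere models, and that consequently both calculi are
strongly complete for sphere models, with or without the limit assumption. This
is the result we reprove, as Theorems \ref{thm:duality} and \ref{thm:complete}.

The difficulty lies in producing the spheres, and the literature offers several
ways to do so. Following \cite{Lewis71}, the proof in \cite{RU} extracts from the
selection function a relation between propositions, shows by case analysis that
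it is a total preorder compatible with the selection, and takes unions over its
initial segments. Lewis's canonical model \cite[\S6.1]{Lewis73} (see also
\cite{Krabbe}) is built from the cuts of such a preorder. There transitivity and
totality are axioms for comparative possibility, so they must first be derived if
one starts from the axioms for $\ba$. The closest precedent for our argument is
Grove's representation theorem for theory change \cite{Grove}, which adapts
\cite[\S2.7]{Lewis73}. Grove takes as spheres all the sets satisfying two
conditions, and proves that such sets are nested. He then proves that the union
of the sets selected by all weakenings of an antecedent satisfies the two
conditions, and computes its intersection with the antecedent. An outermost
sphere is added separately.

We borrow Grove's unions, whose theories are also familiar as the severe
withdrawals of Rott and Pagnucco \cite{RP}, and discard the rest of the
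construction. Our spheres are the nonempty sets
\[
U_A=\overline{\textstyle\bigcup_{C\supseteq A}f(C)},
\]
where $f$ is the selection function and the closure is taken in the Stone space.
(Lewis's spheres defined from cuts are closed sets too, although he does not use
this language.) The simplification comes from the dichotomy
\[
U_A\sse U_B\qquad\text{or}\qquad U_B\sse U_A\setminus A .
\]
It says that the spheres are nested, and that any sphere meeting $A$ contains
$U_A$. Thus there is neither a transitivity argument nor an auxiliary class of
sets. Moreover, the outermost sphere is simply $U_\emptyset$, and each additional
axiom yields its semantic condition in a few lines. This gives a proof of strong
completeness for the whole hierarchy, which is stated in \cite{RU} and proved
there in detail for the basic system.

The definitions, and the passage from an algebra to its selection function, are
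those of \cite{RU}. Lindenbaum--Tarski algebras and restriction to a generated
submodel are standard devices \cite{BdRV}. Beyond classical propositional logic,
we assume only Stone duality. The algebraic completeness results of \cite{RU} are
recovered on the way. Their result on the non-algebraizability of the local
calculi is independent of the main theorem, and we do not revisit it.

\section{Preliminaries: axioms and sphere models}

\subsection{The calculi}

Formulas are built from denumerably many variables with
$\land,\lor,\to,0,1$ and $\ba$. Besides $\neg$ and $\leftrightarrow$, we use the
abbreviations
\begin{gather*}
\varphi\da\psi:=\neg(\varphi\ba\neg\psi),\qquad
\Box\varphi:=\neg\varphi\ba\varphi,\qquad
\Diamond\varphi:=\neg\Box\neg\varphi,\\
\varphi\preccurlyeq\psi:=((\varphi\lor\psi)\da(\varphi\lor\psi))\to
((\varphi\lor\psi)\da\varphi),\qquad
\varphi\prec\psi:=\neg(\psi\preccurlyeq\varphi).
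\end{gather*}
The basic axioms are the instances of classical tautologies and of the schemes
\begin{itemize}
\item[(L1)] $\varphi\ba\varphi$;
\item[(L2)] $((\varphi\ba\psi)\land(\psi\ba\varphi))\to
((\varphi\ba\gamma)\leftrightarrow(\psi\ba\gamma))$;
\item[(L3)] $((\varphi\lor\psi)\ba\varphi)\lor((\varphi\lor\psi)\ba\psi)\lor
\bigl(((\varphi\lor\psi)\ba\gamma)\leftrightarrow
((\varphi\ba\gamma)\land(\psi\ba\gamma))\bigr)$;
\item[(L4)] $(\varphi\ba(\psi\land\gamma))\leftrightarrow
((\varphi\ba\psi)\land(\varphi\ba\gamma))$.
\end{itemize}

\begin{definition}
Let $\Sigma$ be a set of further axiom schemes. The \emph{global} calculus $\GV$
has the basic axioms, those in $\Sigma$, modus ponens, and the rule
\begin{equation}\tag{RC}
\varphi\to\psi\ \vdash\ (\gamma\ba\varphi)\to(\gamma\ba\psi).
\end{equation}
In the \emph{local} calculus $\LV$, (RC) is restricted to theorems. That is,
$\Gamma\vdash_{\LV}\varphi$ when $\varphi$ follows by modus ponens from $\Gamma$
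and the theorems of $\GV$.
\end{definition}

Lewis's hierarchy arises by choosing the members of $\Sigma$ from this list:
\begin{itemize}
\item[($\ax N$)] $\Box\varphi\to\Diamond\varphi$;
\item[($\ax T$)] $\Box\varphi\to\varphi$;
\item[($\ax W$)] $(\varphi\ba\psi)\to(\varphi\to\psi)$;
\item[($\ax C$)] $((\varphi\ba\psi)\to(\varphi\to\psi))\land
((\varphi\land\psi)\to(\varphi\ba\psi))$;
\item[($\ax S$)] $(\varphi\ba\psi)\lor(\varphi\ba\neg\psi)$;
\item[($\ax U$)] $(\Diamond\varphi\to\Box\Diamond\varphi)\land
(\Box\varphi\to\Box\Box\varphi)$;
\item[($\ax A$)] $((\varphi\preccurlyeq\psi)\to\Box(\varphi\preccurlyeq\psi))
\land((\varphi\prec\psi)\to\Box(\varphi\prec\psi))$.
\end{itemize}

\subsection{Sphere models}

\begin{definition}
A \emph{sphere frame} $(X,\sigma)$ assigns to each $x\in X$ a chain $\sigma(x)$
of nonempty subsets of $X$, called the \emph{spheres} of $x$.\footnote{The chain
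may be empty. In \cite{RU} the empty set is at times admitted as a sphere; this
has no effect on the truth conditions or on the morphisms defined below.} Put
$R(x)=\bigcup\sigma(x)$ and, for $A,B\sse X$,
\[
A\bas B=\{x: A\cap R(x)=\emptyset,\text{ or }
\emptyset\neq A\cap U\sse B\text{ for some }U\in\sigma(x)\}.
\]
A \emph{sphere model} $(X,\sigma,v)$ adds a homomorphism $v$ from the algebra of
formulas to the Boolean algebra $\mathcal P(X)$ equipped with $\bas$.
\end{definition}

The \emph{limit assumption} holds for $A$ at $x$ if either no sphere of $x$ meets
$A$, or there is a least one that does. We let $m(A,x)$ be $\emptyset$ in the
first case and that least sphere in the second, and we put
$f_\sigma(A,x)=A\cap m(A,x)$. Under the limit assumption, the definition of
$\bas$ becomes
\begin{equation}\label{eq:limit}
x\in A\bas B\iff f_\sigma(A,x)\sse B.
\end{equation}
In every sphere frame, the same definition gives
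\begin{equation}\label{eq:box}
x\in\Box B\iff R(x)\sse B.
\end{equation}

\begin{definition}\label{def:classes}
For $\Sigma\sse\{\ax N,\ax T,\ax W,\ax C,\ax S,\ax U,\ax A\}$, the class
$\mathsf K_\Sigma$ consists of the sphere models satisfying, for all $x,y\in X$,
the conditions named in $\Sigma$:
\begin{itemize}
\item[($\ax N$)] $R(x)\neq\emptyset$;
\item[($\ax T$)] $x\in R(x)$;
\item[($\ax W$)] $\sigma(x)\neq\emptyset$, and $x$ lies in each of its spheres;
\item[($\ax C$)] $\{x\}\in\sigma(x)$;
\item[($\ax S$)] if $A$ is the value of a formula and meets $R(x)$, then
$A\cap U$ is a singleton for some $U\in\sigma(x)$;
\item[($\ax U$)] $R(x)=R(y)$;
\item[($\ax A$)] $\sigma(x)=\sigma(y)$.
\end{itemize}
\end{definition}

For a class $\mathsf K$ of models, $\Gamma\models_{\mathsf K,g}\varphi$ means
that $\varphi$ holds everywhere in each model of $\mathsf K$ in which $\Gamma$
holds everywhere. Similarly, $\Gamma\models_{\mathsf K,l}\varphi$ means that, in
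each model of $\mathsf K$, $\varphi$ holds at every point at which $\Gamma$
holds.

\section{Algebraic semantics}

In this section $\Sigma$ is an arbitrary set of axiom schemes.

\begin{definition}
A \emph{$\V$-algebra} is a Boolean algebra with a binary operation $\ba$ in which
(L1)--(L4) always take the value $1$. It is a \emph{$\V\Sigma$-algebra} if the
schemes in $\Sigma$ do so as well.
\end{definition}

By (L4), the map $b\mapsto a\ba b$ preserves binary meets. Hence it is monotone,
and by (L1) it preserves $1$.

\begin{lemma}\label{lem:lindenbaum}
Let $\Gamma\cup\{\varphi\}$ be a set of formulas.
\begin{enumerate}
\item If $\Gamma\nvdash_{\GV}\varphi$, there is an assignment $h$ into a
$\V\Sigma$-algebra with $h[\Gamma]\sse\{1\}$ and $h(\varphi)\neq1$.
\item If $\Gamma\nvdash_{\LV}\varphi$, there is an assignment $h$ into a
$\V\Sigma$-algebra such that some ultrafilter includes $h[\Gamma]$ and omits
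$h(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a set of formulas $\Delta$, write $\psi\equiv\chi$ for
$\Delta\vdash_{\GV}\psi\leftrightarrow\chi$. This equivalence relation respects
the Boolean connectives and, by (RC), the second argument of $\ba$. If
$\psi\equiv\chi$, then (RC) and (L1) derive $\psi\ba\chi$ and $\chi\ba\psi$ from
$\Delta$, so $\psi\ba\gamma\equiv\chi\ba\gamma$ by (L2). Thus $\equiv$ is a
congruence. The quotient map $h$ sends $\psi$ to $1$ exactly when
$\Delta\vdash_{\GV}\psi$, so the quotient is a $\V\Sigma$-algebra.

For (1), take $\Delta=\Gamma$. For (2), take $\Delta=\emptyset$. No formula
$(\gamma_1\land\dots\land\gamma_n)\to\varphi$ with $n\geq0$ and
$\gamma_i\in\Gamma$ is a theorem. Hence the filter generated by $h[\Gamma]$ omits
$h(\varphi)$, and it extends to an ultrafilter that omits $h(\varphi)$.
\end{proof}

The lemma is all that we need later, but it also yields the two algebraic
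completeness theorems of \cite{RU}.

\begin{corollary}
With $h$ ranging over the assignments into $\V\Sigma$-algebras:
\begin{enumerate}
\item $\Gamma\vdash_{\GV}\varphi$ iff $h[\Gamma]\sse\{1\}$ always implies
$h(\varphi)=1$. Hence the variety of $\V\Sigma$-algebras is the equivalent
algebraic semantics \cite{BP} of $\GV$, with defining equation $p\approx1$ and
equivalence formula $p\leftrightarrow q$.
\item $\Gamma\vdash_{\LV}\varphi$ iff every lower bound of $h[\Gamma]$ is always
below $h(\varphi)$. That is, $\LV$ is the logic preserving degrees of truth of
this variety.
\end{enumerate}
\end{corollary}

\begin{proof}
Both rules preserve the value $1$, and $a=b$ iff $a\leftrightarrow b=1$; so (1)
follows from the lemma. For (2), theorems take the value $1$ and modus ponens
preserves lower bounds. Conversely, suppose $\Gamma\nvdash_{\LV}\varphi$, and
take $h$ into an algebra $\mathbf B$ as in the lemma. Enumerate $\Gamma\cup\{1\}$
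as $\gamma_0,\gamma_1,\dots$, allowing repetitions. No element
$a_n=h(\gamma_0\land\dots\land\gamma_n)$ is below $h(\varphi)$. Hence in
$\mathbf B^{\mathbb N}$ modulo eventual equality, which contains $\mathbf B$
diagonally, $(a_n)_n$ is a lower bound of $h[\Gamma]$ that is not below
$h(\varphi)$.
\end{proof}

\section{Topological dualities}

We write $\Cl(X)$ for the algebra of clopen subsets of a Stone space $X$. By
Stone duality (see \cite{DP}), every Boolean algebra is isomorphic to some
$\Cl(X)$, whose ultrafilters correspond to the points of $X$. Each homomorphism
$\Cl(X')\to\Cl(X)$ is $g^{-1}$ for a unique continuous $g\colon X\to X'$. We also
use two standard facts.
\begin{itemize}
\item Sending a closed set to the family of its clopen supersets is an
order-reversing isomorphism onto the filters of $\Cl(X)$, the improper one
included. In particular, \emph{closed sets with the same clopen supersets are
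equal}.
\item A closed set $Y\sse X$ is a Stone space, and its clopens are the sets
$A\cap Y$ with $A\in\Cl(X)$.
\end{itemize}

\subsection{Topological $\alpha$-models}

\begin{definition}
Let $\B$ be a Boolean algebra of subsets of $X$. A map
$f\colon\B\to\mathcal P(X)$ is a \emph{selection function} if, for all
$A,B\in\B$:
\begin{itemize}
\item[($\alpha1$)] $f(A)\sse A$;
\item[($\alpha2$)] if $f(A)\sse B$ and $f(B)\sse A$, then $f(A)=f(B)$;
\item[($\alpha3$)] $f(A\cup B)\sse A$, or $f(A\cup B)\sse B$, or
$f(A\cup B)=f(A)\cup f(B)$.
\end{itemize}
A \emph{topological $\alpha$-model} $(X,f)$ is a Stone space together with, for
each $x\in X$, a selection function $f(-,x)$ on $\Cl(X)$ with closed values, such
that
\[
A\baf B=\{x:f(A,x)\sse B\}
\]
is clopen for all clopen $A,B$. An \emph{$\alpha$-morphism} $(X,f)\to(X',f')$ is
a continuous map $g$ such that
\begin{equation}\label{eq:morphism}
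g\bigl[f(g^{-1}[A],x)\bigr]=f'(A,g(x))\qquad
\text{for all }A\in\Cl(X'),\ x\in X.
\end{equation}
\end{definition}

In \cite{RU} the two inclusions in \eqref{eq:morphism} are listed as separate
conditions. For the next lemma, note that (L1)--(L4) contain no nested
conditionals, so they can be evaluated on $\B$ even if $\ba$ takes values outside
$\B$.

\begin{lemma}\label{lem:dictionary}
Let $\B$ be a Boolean algebra of subsets of $X$, and let $x\in X$. Suppose that
${\ba}\colon\B^2\to\mathcal P(X)$ and $f\colon\B\to\mathcal P(X)$ satisfy
$x\in A\ba B\iff f(A)\sse B$. If $f$ is a selection function, then
\emph{(L1)--(L4)} hold at $x$ for all values of their letters in $\B$. The
converse is true if $X$ is a Stone space, $\B=\Cl(X)$, and $f$ has closed values.
\end{lemma}

\begin{proof}
Give $\varphi,\psi,\gamma$ the values $A,B,C$. At $x$, (L4) is automatic and (L1)
is ($\alpha1$). Axioms (L2) and (L3) are ($\alpha2$) and ($\alpha3$) with the
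final equality $P=Q$ weakened to ``$P\sse C$ iff $Q\sse C$''. The set $C$ occurs
nowhere else in them. When $P,Q$ are closed and $C$ ranges over all clopens, the
weakened statement is equivalent to $P=Q$.
\end{proof}

\begin{proposition}\label{prop:alpha}
The assignments $(X,f)\mapsto(\Cl(X),\baf)$ and $g\mapsto g^{-1}$ form a dual
equivalence between topological $\alpha$-models and $\V$-algebras.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dictionary}, $(\Cl(X),\baf)$ is a $\V$-algebra. Conversely, any
$\V$-algebra is isomorphic to one of the form $(\Cl(X),\ba)$. The family
$\{B:x\in A\ba B\}$ is a filter, so it consists of the clopen supersets of a
closed set $f(A,x)$. Then $\baf$ is $\ba$, and $(X,f)$ is a topological
$\alpha$-model by the same lemma.

By Stone duality, it remains to see that a continuous map $g\colon X\to X'$ is an
$\alpha$-morphism iff $g^{-1}$ preserves the conditional. For $A,B\in\Cl(X')$,
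\begin{align*}
x\in g^{-1}[A]\baf g^{-1}[B]&\iff g\bigl[f(g^{-1}[A],x)\bigr]\sse B,\\
x\in g^{-1}[A\mathbin{\cf_{f'}}B]&\iff f'(A,g(x))\sse B.
\end{align*}
So $g^{-1}$ preserves the conditional iff the two sides of \eqref{eq:morphism}
always have the same clopen supersets. Both sides are closed, the left one being
a continuous image of a compact set, so this means that they are equal.
\end{proof}

\subsection{Topological spheres}

\begin{definition}
A \emph{topological sphere} is a sphere frame $(X,\sigma)$ on a Stone space such
that, for all clopen $A,B$ and all $x$, the limit assumption holds for $A$ at
$x$, the set $f_\sigma(A,x)$ is closed, and $A\bas B$ is clopen. A \emph{sphere
morphism} $(X,\sigma)\to(X',\sigma')$ is a continuous map $g$ such that, for all
$A\in\Cl(X')$ and $x\in X$, the sets $M=m(g^{-1}[A],x)$ and $M'=m'(A,g(x))$
satisfy
\[
g\bigl[g^{-1}[A]\cap M\bigr]\sse M'\qquad\text{and}\qquad A\cap M'\sse g[M].
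\]
\end{definition}

Since $g[g^{-1}[A]\cap M]=A\cap g[M]$, these two inclusions together are exactly
\eqref{eq:morphism} for $f_\sigma$ and $f_{\sigma'}$. So we only have to compare
the objects of the two categories. One direction is easy.

\begin{lemma}\label{lem:chain}
Let $(X,\sigma)$ be a sphere frame, and let $\B$ be a Boolean algebra of subsets
of $X$ for each of which the limit assumption holds at $x$. Then $f_\sigma(-,x)$
is a selection function on $\B$.
\end{lemma}

\begin{proof}
We omit $\sigma$ and $x$. Condition ($\alpha1$) is clear. If $f(A)\sse B$, then a
sphere meeting $A$ contains the nonempty set $f(A)$, and so meets $B$. Hence the
hypothesis of ($\alpha2$) gives $m(A)=m(B)$, and then
$f(A)=A\cap B\cap m(A)=f(B)$. If $m(A\cup B)$ misses $A$ or $B$, one of the first
two alternatives of ($\alpha3$) holds. Otherwise $m(A\cup B)=m(A)=m(B)$, and the
third holds.
\end{proof}

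The other direction is the heart of the proof. Fix a topological $\alpha$-model
$(X,f)$ and a point $x$, and write $f(A)$ for $f(A,x)$. The letters $A,B,C,D$
range over clopen sets. Define
\[
U_A=\overline{\textstyle\bigcup_{C\supseteq A}f(C)},\qquad\qquad
\sigma_f(x)=\{U_A:A\in\Cl(X)\}\setminus\{\emptyset\}.
\]

\begin{lemma}\label{lem:key}
For all $A,B$:
\begin{enumerate}
\item $A\cap U_A=f(A)$;
\item $U_A\sse U_B$ or $U_B\sse U_A\setminus A$;
\item if $f(A)=\emptyset$, then $A\cap U_B=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check a form of Arrow's condition on choice functions \cite{Arrow}, a
version of which is also used in \cite{Lewis71,RU}. For all $C,D$,
\begin{equation}\tag{$*$}
\emptyset\neq f(C)=C\cap f(C\cup D)\qquad\text{or}\qquad
f(D)=f(C\cup D)\sse X\setminus C .
\end{equation}
We use ($\alpha1$) without mention. If $f(C\cup D)$ misses $C$, it lies in $D$,
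and ($\alpha2$) gives the second alternative. If it meets $C$, apply ($\alpha3$)
to $C$ and $D\setminus C$. Either $f(C\cup D)\sse C$, so that $f(C\cup D)=f(C)$
by ($\alpha2$), or $f(C\cup D)=f(C)\cup f(D\setminus C)$. Both cases give the
first alternative.

(1) For $C\supseteq A$, condition ($*$) for the pair $A,C$ puts $f(C)$ inside the
closed set $f(A)\cup(X\setminus A)$. Hence $A\cap U_A\sse f(A)$, and the reverse
inclusion is clear.

(2) Suppose $U_A\not\sse U_B$. As $U_B$ is closed, there is $C\supseteq A$ with
$f(C)\not\sse U_B$. For any $D\supseteq B$ we have $f(C\cup D)\sse U_A\cap U_B$,
which excludes the first alternative of ($*$). Therefore
$f(D)=f(C\cup D)\sse U_A\setminus A$. The last set is closed, so it contains
$U_B$.

(3) By ($*$) for the pair $A,D$, every $f(D)$ lies in the closed set
$X\setminus A$.
\end{proof}

\begin{proposition}\label{prop:spheres}
For every topological $\alpha$-model $(X,f)$, the pair $(X,\sigma_f)$ is a
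topological sphere and $f_{\sigma_f}=f$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:key}(2), $\sigma_f(x)$ is a chain in which every sphere meeting
$A$ contains $U_A$. If $f(A,x)\neq\emptyset$, then by (1) $U_A$ is the least
sphere meeting $A$, and it meets $A$ in $f(A,x)$. If $f(A,x)=\emptyset$, then by
(3) no sphere meets $A$. So the limit assumption holds and $f_{\sigma_f}=f$. By
\eqref{eq:limit}, the two topological requirements are now those already imposed
on $f$.
\end{proof}

The same spheres take care of the additional axioms.

\begin{lemma}\label{lem:axioms}
Let $(X,f)$ be a topological $\alpha$-model, and let $\sigma=\sigma_f$. If
$(\Cl(X),\baf)$ validates one of $\ax N,\ax T,\ax W,\ax C,\ax S$, then $\sigma$
satisfies the corresponding condition of Definition \ref{def:classes}, in the
case of $\ax S$ for every clopen $A$. If it validates $\ax U$ or $\ax A$, the
corresponding condition holds whenever $y\in R(x)$.
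\end{lemma}

\begin{proof}
The operations $\baf$ and $\bas$ agree on clopens, so \eqref{eq:box} applies.
Among the sets $U_A$ at $x$, the smallest is $U_X=f(X,x)$ and the largest is
$U_\emptyset=R(x)$. In particular, $R(x)$ is closed.
\begin{itemize}
\item[($\ax N$)] If $R(x)$ were empty, $x$ would lie in
$\Box X\setminus\Diamond X$.
\item[($\ax T$)] Every clopen superset of $R(x)$ contains $x$, so $x\in R(x)$.
\item[($\ax W$)] Since $(X\baf B)\sse B$, every clopen superset of $U_X$ contains
$x$, so $x\in U_X$.
\item[($\ax C$)] Since $(X\baf B)=B$, the sets $U_X$ and $\{x\}$ have the same
clopen supersets.
\item[($\ax S$)] No clopen separates two points of $f(A,x)=A\cap m(A,x)$, so this
set has at most one point. It is nonempty if $A$ meets $R(x)$.
\item[($\ax U$)] If $y\in R(x)$, the axiom gives $x\in\Box B\iff y\in\Box B$. So
$R(x)$ and $R(y)$ have the same clopen supersets.
\item[($\ax A$)] If $y\in R(x)$, the axiom puts $x$ and $y$ in the same sets of
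the form $D\preccurlyeq A$. For $D\sse A$, a point $z$ lies in $D\preccurlyeq A$
iff $f(A,z)$ is empty or meets $D$. Hence
\[
A\baf B=(\emptyset\preccurlyeq A)\cup\neg((A\setminus B)\preccurlyeq A).
\]
So $f(A,x)$ and $f(A,y)$ have the same clopen supersets for every $A$, and
therefore $\sigma(x)=\sigma(y)$.\qedhere
\end{itemize}
\end{proof}

\begin{example}
The closure in the definition of $U_A$ matters here. Let
$X=\mathbb N\cup\{\infty\}$ be the one-point compactification of $\mathbb N$. Put
$f(\emptyset,x)=\emptyset$, and $f(A,x)=\{\min A\}$ for nonempty clopen $A$. This
is a topological $\alpha$-model with $\Box B=\emptyset$ for $B\neq X$, so its
algebra validates $\ax T$. However, $\infty$ is never selected. Thus condition
$\ax T$ fails at $\infty$ if the spheres are merely unions of selected sets, as
they are in \cite{RU}.
\end{example}

Following \cite{RU}, call a topological sphere \emph{centered} if it satisfies
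condition $\ax C$, and \emph{Stalnakerian} if it also satisfies $\ax S$ for all
clopen $A$. Call a topological $\alpha$-model an \emph{$\alpha_1$-model} if
$f(A,x)=\{x\}$ whenever $x\in A$, and an \emph{$\alpha_2$-model} if in addition
every $f(A,x)$ has at most one point.

\begin{theorem}[Duality]\label{thm:duality}
The categories of topological spheres and of topological $\alpha$-models are
equivalent, and both are dually equivalent to the category of $\V$-algebras.
These equivalences restrict to centered spheres, $\alpha_1$-models and
$\V\{\ax C\}$-algebras, and also to Stalnakerian spheres, $\alpha_2$-models and
$\V\{\ax C,\ax S\}$-algebras.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:chain} and \eqref{eq:limit}, $(X,\sigma)\mapsto(X,f_\sigma)$
sends topological spheres to topological $\alpha$-models. The morphisms on the
two sides are the same maps, so this is a full and faithful functor. It is onto
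on objects by Proposition \ref{prop:spheres}. Together with Proposition
\ref{prop:alpha}, this proves the first claim.

If $\sigma$ is centered, then $\{x\}$ is the least sphere of $x$, so
$(X,f_\sigma)$ is an $\alpha_1$-model. If $\sigma$ is Stalnakerian, each nonempty
$f_\sigma(A,x)$ lies in a singleton $A\cap U$, so we get an $\alpha_2$-model. In
an $\alpha_1$-model, a point of $A$ lies in $A\baf B$ iff it lies in $B$, which
is axiom $\ax C$. In an $\alpha_2$-model, $f(A,x)$ lies in $B$ or in its
complement, which is axiom $\ax S$. Finally, if the algebra of $(X,f)$ validates
$\ax C$ (and $\ax S$), then $\sigma_f$ is centered (and Stalnakerian) by Lemma
\ref{lem:axioms}. So the restricted functors are well defined and essentially
surjective.
\end{proof}

\subsection{Strong completeness, with and without the limit assumption}

Soundness, which is due to Lewis, must be checked also for models without the
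limit assumption. It reduces to the lemmas above.

\begin{lemma}\label{lem:sound}
For $\Sigma\sse\{\ax N,\ax T,\ax W,\ax C,\ax S,\ax U,\ax A\}$, the calculus $\GV$
is sound for $\models_{\mathsf K_\Sigma,g}$, and $\LV$ is sound for
$\models_{\mathsf K_\Sigma,l}$.
\end{lemma}

\begin{proof}
Fix a point $x$ of a sphere model, and let $\B$ be the finite Boolean algebra
generated by the values of three formulas $\varphi,\psi,\gamma$. Replace each
sphere of $x$ by the least member of $\B$ containing it. A sphere and its
replacement meet the same members of $\B$, and whether $x\in A\bas B$ depends
only on which spheres meet $A$ and which meet $A\setminus B$. So conditionals
between members of $\B$ keep their truth values at $x$. The new chain is finite,
and hence satisfies the limit assumption. By \eqref{eq:limit} and Lemmas
\ref{lem:chain} and \ref{lem:dictionary}, (L1)--(L4) hold at $x$.

Axioms $\ax N,\ax T,\ax U$ follow from their conditions by \eqref{eq:box}. Under
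condition $\ax W$, if $x\in A$ and $x\in A\bas B$, then $x\in A\cap U\sse B$ for
some sphere $U$. Condition $\ax C$ implies $\ax W$, and the sphere $\{x\}$
witnesses $x\in A\bas B$ when $x\in A\cap B$. For $\ax S$, a singleton $A\cap U$
lies in $B$ or in its complement. Under condition $\ax A$, every Boolean
combination $P$ of conditionals has value $\emptyset$ or $X$, so $P\to\Box P$
holds everywhere.

Both rules preserve truth throughout a model, (RC) because $A\bas B$ is monotone
in $B$. This proves the global claim. The local claim follows, since theorems
hold everywhere and modus ponens preserves truth at a point.
\end{proof}

Let $\mathsf{LTS}_\Sigma$ be the class of models
$(X,\sigma,v)\in\mathsf K_\Sigma$ such that $(X,\sigma)$ is a topological sphere
and $v$ has clopen values. In these models the limit assumption holds for the
value of every formula.

\begin{theorem}[Strong completeness]\label{thm:complete}
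Let $\Sigma\sse\{\ax N,\ax T,\ax W,\ax C,\ax S,\ax U,\ax A\}$. For every set of
formulas $\Gamma\cup\{\varphi\}$,
\begin{align*}
\Gamma\vdash_{\GV}\varphi&\iff\Gamma\models_{\mathsf K_\Sigma,g}\varphi
\iff\Gamma\models_{\mathsf{LTS}_\Sigma,g}\varphi,\\
\Gamma\vdash_{\LV}\varphi&\iff\Gamma\models_{\mathsf K_\Sigma,l}\varphi
\iff\Gamma\models_{\mathsf{LTS}_\Sigma,l}\varphi.
\end{align*}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sound}, it suffices to find a countermodel in
$\mathsf{LTS}_\Sigma$ when $\varphi$ is not derivable from $\Gamma$. Lemma
\ref{lem:lindenbaum} and Proposition \ref{prop:alpha} provide a topological
$\alpha$-model $(X,f)$ whose algebra validates $\Sigma$, an assignment $v$ into
that algebra, and a point $x\notin v(\varphi)$, such that $\Gamma$ holds
everywhere in the global case and at $x$ in the local case. Put
$\sigma=\sigma_f$. By Proposition \ref{prop:spheres}, $(X,\sigma,v)$ is a sphere
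model based on a topological sphere. If $\Sigma$ contains neither $\ax U$ nor
$\ax A$, this model lies in $\mathsf{LTS}_\Sigma$ by Lemma \ref{lem:axioms}, and
we are done.

Otherwise, consider the closed set $Y=\{x\}\cup R(x)$. By Lemma
\ref{lem:axioms}, every $y\in Y$ has $R(y)=R(x)\sse Y$, and also
$\sigma(y)=\sigma(x)$ if $\ax A\in\Sigma$. So $\sigma$ restricts to $Y$, and a
sphere of a point of $Y$ has the same intersection with a clopen $A$ as with
$A\cap Y$. It follows that $(Y,\sigma|_Y)$ is a topological sphere satisfying all
the conditions in $\Sigma$, and that $A\mapsto A\cap Y$ preserves the conditional
as well as the Boolean operations. With the valuation
$\psi\mapsto v(\psi)\cap Y$, it is the required countermodel.
\end{proof}

\section{Conclusions}

On a Stone space, the axioms for $\ba$ translate directly into the conditions on
a selection function, and homomorphisms translate into $\alpha$-morphisms,
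because a closed set is determined by its clopen supersets. The one substantial
step left in the theorem of Rosella and Ugolini is to arrange the selected sets
into spheres, and Lemma \ref{lem:key} does this without first ordering anything.
The proof also shows that, throughout Lewis's hierarchy and for both consequence
relations, countermodels can be taken to be topological, to satisfy the limit
assumption, and to have only closed spheres.

\end{document}
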